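\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\inp}{\mathrm{in}}

\title{Treewidth and Markov Bases up to a Monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The toric ideal $I$ of a hierarchical model is a saturation of an ideal $J$ of
elementary binomials, which for a graphical model is the local Markov ideal. We
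prove that for treewidth $w$ and $d$ states per variable, $I=J:m$ for an explicit
monomial $m$ of degree $18d^{2w+2}$, whatever the number $n$ of variables. Thus a
bounded number of dummy observations makes the elementary moves connect every
fiber. On a proper minor-closed class of graphs the least degree of such a monomial
is either bounded or grows as $n^{1/2+o(1)}$, and it is bounded exactly when the
treewidth is. The conductor of the toric ring obeys the same dichotomy.

For every proper minor-closed class we deduce that, away from the boundary of the
marginal cone, (a) moves of degree $O(\log n)$ connect all fibers, and (b) holes,
minimal generators, and $i$th syzygies have degree bounded independently of $n$. We
also obtain (c) a positive margins theorem for all graphical models.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be the toric ideal of a hierarchical model on $n$ discrete random variables.
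A binomial generating set of $I$ is a \emph{Markov basis}: its moves connect any two
contingency tables with the same margins~\cite{DS98}. It is easy to write down an
ideal $J$ of \emph{elementary} binomials (Definition~\ref{def:moves}) whose
saturation is $I$, and hard to find the remaining generators. A long-standing plan
is to build them along a decomposition of the underlying graph. Develin and
Sullivant~\cite{DeS03} conjectured that for binary graph models their degree depends
only on the treewidth. Toric fiber products~\cite{Sul07} carry out the plan for
gluing along faces. Engstr\"om, Kahle, and Sullivant~\cite{EKS} extended them to
other gluings and used them to find minor-closed classes with good degree bounds;
see also~\cite{RaS16}. Uniform bounds are known for binary graph models of treewidth
two~\cite{KNP,EKS}, and for many copies of finitely many graphs glued along one
common subgraph~\cite{DO18}. They do not extend to general tree decompositions
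(Example~\ref{ex:doubling}).

The purpose of this paper is to show that treewidth does govern these ideals, through
a different invariant: the least degree of a monomial $m$ with $I=J:m$. In
Section~\ref{sec:tw} we bound it in terms of the treewidth and the number of states
alone (Theorem~\ref{thm:tw}). In Sections~\ref{sec:sparse} and~\ref{sec:planar} we
determine its growth on every proper minor-closed class up to logarithmic factors
(Theorem~\ref{thm:dichotomy}). The common tool, developed in
Section~\ref{sec:reservoir}, is a small table that elementary moves can rearrange so
that it contains any prescribed observation.

The closest earlier work relaxes nonnegativity or restricts the fiber. Bunea and
Besag~\cite{BB00} and Chen, Dinwoodie, and Yoshida~\cite{CDY10} let simple moves pass
through negative entries. Allowing $-1$ in every cell amounts to multiplying by the
product of all indeterminates, which has degree $d^n$. Holmes~\cite{Hol19} defined a
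norm measuring how far a walk must leave a fiber, and bounded it for general pure
binomial ideals. Kahle, Rauh, and Sullivant~\cite{KRS14} studied when quadratic moves
connect fibers with positive margins. The feature of the bounds below is that they
are uniform over large classes of graphs.

We first state the results for hierarchical and graphical models.
Sections~\ref{sec:markov} and~\ref{sec:ci} contain the applications to Markov bases
and to conditional independence ideals.

\subsection{Hierarchical models}

Fix $d\ge2$ and a set $V$ of $n$ vertices. A \emph{cell} is an element $x$ of
$X=\{0,\dots,d-1\}^V$, and $e_x$ is its unit vector. A \emph{table} is a vector
$u\in\nn^X$, viewed as a multiset of $|u|$ observations. For $F\subseteq V$, the
marginal $u_F$ counts the observations by their restrictions to $F$. Given a
simplicial complex $\Gamma$ with vertex set $V$, the \emph{margins} of $u$ are
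$Au=(u_F)_{F\in\Gamma}$. The empty face is included, and its entry is the
\emph{degree} of a margin vector. A \emph{fiber} is the set of all tables with given
margins, and
\[
I_\Gamma=\langle p^u-p^{u'}:Au=Au'\rangle\subseteq\kk[p_x:x\in X]
\]
is the toric ideal, over any field $\kk$. The \emph{graph} of $\Gamma$ is its
$1$-skeleton. The model is a \emph{graph model} if $\Gamma$ equals its graph, and a
\emph{graphical model} if $\Gamma$ is the clique complex of its graph.

\begin{defn}\label{def:moves}
A \emph{swap} takes two observations that agree on all neighbors of a vertex $v$ and
exchanges their entries at $v$. A \emph{basic move} is a vector
\begin{equation}\label{eq:cube}
\bigotimes_{v\in F}(e_{x_v}-e_{x'_v})\otimes\bigotimes_{v\notin F}e_{x_v},
\qquad x_v\ne x'_v\text{ for }v\in F,
\end{equation}
where $F$ is a minimal non-face of $\Gamma$. Swaps and basic moves are the
\emph{elementary moves}, and $J_\Gamma\subseteq I_\Gamma$ is the ideal generated by
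their binomials.
\end{defn}

Elementary moves have degree two for graphical models, and degree two or four for
graph models. Recall that a graph has treewidth at most $w$ if it is contained in a
chordal graph whose cliques have at most $w+1$ vertices. Such a chordal graph can be
properly colored with $w+1$ colors.

\begin{thm}\label{thm:tw}
Let the graph of $\Gamma$ have treewidth at most $w$, put $q=w+1$, and let
$\kappa:V\to[q]$ be a proper coloring of such a chordal graph. Then
\[
I_\Gamma=J_\Gamma:m,\qquad\text{where}\quad
m=\prod_{a\in\{0,\dots,d-1\}^q}p_{a\circ\kappa}^{\,18d^q}.
\]
\end{thm}

In other words, after the same $18d^{2w+2}$ dummy observations have been added to
both, any two tables with equal margins are connected by elementary moves. The number
of dummy observations depends neither on $n$ nor on the tables. In this sense the
generation in degrees two and four proved by Kr\'al, Norine, and Pangr\'ac~\cite{KNP}
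for binary graph models of treewidth two extends to every treewidth and every number
of states.

Let $\rho(\Gamma)$ be the least degree of a monomial $m$ with $I_\Gamma=J_\Gamma:m$.
Normality has a similar measure. Let $\nn A$, $\zz A$, and $\calc$ be the semigroup,
the lattice, and the cone generated by the columns of $A$. Let $\gamma(\Gamma)$ be
the least size of a table $r$ with $Ar+(\calc\cap\zz A)\subseteq\nn A$. This is the
least degree in the conductor of the toric ring; the vectors $Ar$ are the saturation
points of~\cite{HTY09}. For a class $\calg$ of graphs, let $\rho_\calg(n)$ and
$\gamma_\calg(n)$ be the maxima of $\rho$ and $\gamma$ over all complexes on at most
$n$ vertices whose graph is in $\calg$.

\begin{thm}\label{thm:dichotomy}
Fix $d\ge2$ and a minor-closed class $\calg$ other than the class of all graphs. If
$\calg$ has bounded treewidth, then $\rho_\calg$ and $\gamma_\calg$ are bounded.
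Otherwise there are constants $c,C>0$ such that for all large $n$,
\[
\frac{c\sqrt n}{(\log n)^4}\ \le\ \rho_\calg(n),\ \gamma_\calg(n)\ \le\ C\sqrt n.
\]
The lower bounds hold already for graph models, and also for graphical models. The
one for $\rho_\calg$ remains true if $J_\Gamma$ is enlarged by all elements of
$I_\Gamma$ of degree at most $n/(\log n)^3$.
\end{thm}

The same methods give results that involve no dummy observations. Let $\omega$ be the
margin vector of the uniform distribution on $X$, and let $0<\varepsilon\le1$. A
margin vector $b$ of degree $N$, or its fiber, is \emph{$\varepsilon$-interior} if
$b-\varepsilon N\omega\in\calc$. This says that $b/N$ lies in the marginal polytope
shrunk about its barycenter by the factor $1-\varepsilon$. Samples from distributions
with bounded interactions typically have such margins
(Proposition~\ref{prop:typical}).

\begin{thm}\label{thm:interior}
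Fix $d$ and a proper minor-closed class $\calg$. There are constants $C=C(\calg,d)$
and $D=D(\calg,d,\varepsilon)$ such that the following hold for every complex on
$n\ge2$ vertices whose graph is in $\calg$.
\begin{enumerate}
\item Every $\varepsilon$-interior fiber is connected by moves of degree at most
$C\varepsilon^{-2}\log n$.
\item Every $\varepsilon$-interior point of $\zz A$ of degree at least $D$ lies in
$\nn A$. For $i\ge1$, every minimal $i$th syzygy of $\kk[p]/I_\Gamma$ with
$\varepsilon$-interior multidegree has degree less than $Di$. In particular, the
minimal generators of $I_\Gamma$ with such multidegrees have degree less than $D$.
\end{enumerate}
\end{thm}

\subsection{Conditional independence}

For a graphical model every basic move is a swap, and $J_\Gamma$ is the \emph{local
Markov ideal}. It expresses that each variable is independent of its non-neighbors
given its neighbors. The Hammersley--Clifford theorem says, algebraically, that
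$I_\Gamma$ is the saturation of this ideal with respect to all
indeterminates~\cite{GMS06}. Theorem~\ref{thm:tw} is an effective version in which
both the number of indeterminates and the exponent are independent of $n$. The
following example shows why so few indeterminates suffice.

\begin{ex}
Color the binary four-cycle with edges $12,23,34,41$ by the classes $\{1,3\}$ and
$\{2,4\}$. The cells that are constant on both classes are the rows of the first
tableau below. Two swaps at vertex $1$, between rows one and three and between rows
two and four, give the second:
\[
\begin{bmatrix}0&0&0&0\\0&1&0&1\\1&0&1&0\\1&1&1&1\end{bmatrix}
\longrightarrow
\begin{bmatrix}1&0&0&0\\1&1&0&1\\0&0&1&0\\0&1&1&1\end{bmatrix}.
\]
The first column has been complemented. Every other column can be treated in the same
way, so the first row can be turned into any cell.
\end{ex}

\section{Signed tables and reservoirs}\label{sec:reservoir}

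A \emph{signed table} is a vector $y=y^+-y^-\in\zz^X$, and $|y|$ denotes the
$1$-norm. A binomial $p^u-p^{u'}$ lies in the ideal of a set of moves if and only if
these moves connect $u$ to $u'$ within $\nn^X$ \cite{DES98}. We write $u\sim u'$ when
elementary moves do so. This relation is preserved by adding a table to both sides.

\subsection{Coordinates}

We use the basis of Ho\c{s}ten and Sullivant~\cite{HS02}. For $F\subseteq V$ and
$a\in\{1,\dots,d-1\}^F$, put
\[
z_{F,a}=\bigotimes_{v\in F}(e_{a_v}-e_0)\otimes\bigotimes_{v\notin F}e_0 .
\]
Writing $e_s=e_0+(e_s-e_0)$ in each factor shows that
\[
y=\sum_{F,a}y_F(a)\,z_{F,a}\qquad\text{for all }y\in\rr^X .
\]
We call the numbers $y_F(a)$ the \emph{coordinates} of $y$. The marginal of $z_{F,a}$
on a set $B$ is zero unless $F\subseteq B$, and then it has entries $0,\pm1$. There
are $d^{|B|}$ pairs $(F,a)$ with $F\subseteq B$. This gives the first two of the
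following facts.
\begin{itemize}
\item[(F1)] The vector $Ay$ and the coordinates with $F\in\Gamma$ determine each
other, and $Ay\in\zz A$ if and only if these coordinates are integers.
\item[(F2)] Changing each coordinate with $F\subseteq B$ by at most one changes each
entry of $y_B$ by at most $d^{|B|}$.
\item[(F3)] If $F$ is any non-face, then \eqref{eq:cube} is a sum of basic moves with
disjoint supports.
\end{itemize}
For (F3), expand the factors outside a minimal non-face contained in $F$.

Basic moves generate the lattice $\ker_\zz A$. We need to know that they do so without
long detours.

\begin{lemma}\label{lem:sweep}
Let all faces of $\Gamma$ have at most $q$ vertices. Every $z\in\ker_\zz A$ is a sum
of basic moves in which each partial sum has norm at most $2^{q+2}|z|$.
\end{lemma}

\begin{proof}
Let $P_v$ be the linear map that resets the entry at $v$ of every observation to $0$.
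These maps commute, preserve $\ker A$, and do not increase the norm. Put
$Q_F=\prod_{v\in F}(1-P_v)$, so that $|Q_Fz|\le2^{|F|}|z|$. We show by downward
induction on $|F|\le q+1$ that for all $z\in\ker_\zz A$, the vector $Q_Fz$ is a sum of
basic moves with partial sums of norm at most $(2^{q+2}-2^{|F|})|z|$. The lemma is the
case $F=\emptyset$.

If $F$ is a non-face, each $Q_Fe_x$ is zero or of the form \eqref{eq:cube}. By (F3),
$Q_Fz$ is a sum of basic moves whose norms add up to at most $2^{|F|}|z|$. This
suffices because $|F|\le q+1$.

If $F$ is a face, list $V\setminus F$ as $v_1,\dots,v_s$ and put
$z_i=P_{v_1}\cdots P_{v_i}z$. Then $z_s=0$ because $z_F=0$. Hence
\[
Q_Fz=\sum_{i=1}^sQ_F(z_{i-1}-z_i)=\sum_{i=1}^sQ_{F\cup\{v_i\}}z_{i-1}.
\]
Expand each term by induction, and add the terms in decreasing order of $i$. The terms
with index greater than $i$ sum to $Q_Fz_i$. So every partial sum has norm at most
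$2^{|F|}|z|+(2^{q+2}-2^{|F|+1})|z|$, as required.
\end{proof}

\subsection{Reservoirs}

\begin{defn}
The \emph{reservoir} of a proper coloring $\kappa:V\to[q]$ of the graph of $\Gamma$ is
the table $T=\sum_ae_{a\circ\kappa}$, where $a$ runs over $\{0,\dots,d-1\}^q$.
\end{defn}

The reservoir has $d^q$ observations. On a set $B$ whose vertices have distinct
colors, all entries of $T_B$ equal $d^{q-|B|}\ge1$. In particular $AT=d^q\omega$.

\begin{lemma}\label{lem:reservoir}
For every cell $x$ there is a table $T_x$ such that swaps connect $T$ to $e_x+T_x$.
\end{lemma}

\begin{proof}
For a family $\pi=(\pi_v)$ of permutations of the states, let $T^\pi$ be the table
with observations $(\pi_v(a_{\kappa(v)}))_{v\in V}$, one for each $a$. Fix a vertex
$v$ and two states $s\ne s'$. Pair each index $a$ having $a_{\kappa(v)}=s$ with the
index obtained by changing this entry to $s'$. Paired observations agree on the
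neighbors of $v$, since no neighbor has color $\kappa(v)$. Swapping at $v$ in all
pairs composes $\pi_v$ with the transposition $(s\,s')$. Thus swaps connect all the
tables $T^\pi$. Now choose $\pi$ with $\pi_v(0)=x_v$ for all $v$.
\end{proof}

A reservoir can therefore lend any one observation. This turns walks through signed
tables into walks through tables.

\begin{prop}\label{prop:borrow}
Let $u,u'$ be tables, and let $u=y_0,y_1,\dots,y_s=u'$ be signed tables with equal
margins. Suppose that $|y_i^-|\le k$ and $|y_{i+1}-y_i|\le\ell$ for all $i$, where
$k,\ell\in\nn$. Then
\[
u+jT\sim u'+jT\qquad\text{for }j=2k+2^{q+2}\ell .
\]
\end{prop}

\begin{proof}
Refine the sequence by Lemma~\ref{lem:sweep}. The entries of a sum of basic moves add
up to zero, so its negative part carries half of its norm. We may thus assume that
consecutive terms differ by a basic move and that $|y_i^-|\le j/2$.

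To a signed table $y$ with $|y^-|\le j$ associate the table
\[
\Phi(y)=y^++\sum_xy^-(x)\,T_x+(j-|y^-|)\,T .
\]
Then $\Phi(y+e_x)\sim\Phi(y)+e_x$. This is an equality if $y(x)\ge0$, and it follows
from Lemma~\ref{lem:reservoir} if $y(x)<0$. Let $g=y_{i+1}-y_i$, and let $y$ be the
entrywise minimum of $y_i$ and $y_{i+1}$. Then $|y^-|\le j$, $y_i=y+g^-$, and
$y_{i+1}=y+g^+$. Therefore
\[
\Phi(y_i)\sim\Phi(y)+g^-\sim\Phi(y)+g^+\sim\Phi(y_{i+1}).
\]
Finally, $\Phi(u)=u+jT$ and $\Phi(u')=u'+jT$.
\end{proof}

The case $s=1$ shows that $I_\Gamma=J_\Gamma:(p^T)^\infty$ for every complex, so
$\rho(\Gamma)$ is finite. Since $I_\Gamma$ is prime and contains no monomial, the
equality $I_\Gamma=J_\Gamma:m$ is equivalent to $mI_\Gamma\subseteq J_\Gamma$.

\section{Generators in bounded treewidth}\label{sec:tw}

In this section $\Delta\supseteq\Gamma$ is the clique complex of a chordal graph whose
cliques have at most $q$ vertices, and $T$ is the reservoir of a proper $q$-coloring
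of that graph. In the language of~\cite{EKS}, passing from $\Gamma$ to $\Delta$ makes
every gluing a codimension zero toric fiber product. We use two standard properties of
the resulting model.

\begin{lemma}[\cite{Dob03,Tak00}]\label{lem:chordal}
\begin{enumerate}
\item A signed table whose $\Delta$-margins are nonnegative has the same
$\Delta$-margins as some table.
\item The ideal $I_\Delta$ is generated by the quadratic binomials of the global
Markov statements of the chordal graph.
\end{enumerate}
\end{lemma}

Part (1) is proved by extending the observations one maximal clique at a time along a
junction tree. The next proposition replaces the construction of a Markov basis by the
rounding of a line segment. Each rounding error affects only the cliques containing
one given set, so errors do not accumulate along the tree.

\begin{prop}\label{prop:segment}
Let $u,u'$ be tables with the same $\Gamma$-margins, and suppose that all entries of
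their $\Delta$-margins are at least $2d^q$. Then $u$ and $u'$ are connected by basic
moves of $\Gamma$ together with the quadratic moves of Lemma~\ref{lem:chordal}(2).
\end{prop}

\begin{proof}
For $F\in\Delta\setminus\Gamma$ put $\lambda_{F,a}=u'_F(a)-u_F(a)$. Schedule
$|\lambda_{F,a}|$ steps $\operatorname{sign}(\lambda_{F,a})z_{F,a}$, the $i$th of them
at time $i/|\lambda_{F,a}|$. Starting from $u$, perform all steps in order of time,
breaking ties arbitrarily. This gives a sequence of signed tables, and by (F1) the
last one has the $\Delta$-margins of $u'$.

Let $y$ be a term of the sequence, reached at time $t\in[0,1]$. Each coordinate of $y$
with $F\in\Delta$ is within one of the same coordinate of $(1-t)u+tu'$. By (F2), all
entries of the $\Delta$-margins of $y$ are at least $d^q$.

Let $g=\pm z_{F,a}$ be the next step. Since $|g^-|=2^{|F|-1}\le d^q$, the
$\Delta$-margins of $y-g^-$ are nonnegative. They are therefore the $\Delta$-margins
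of a table $r$. The tables $r+g^-$ and $r+g^+$ have the $\Delta$-margins of $y$ and of
$y+g$, and by (F3) they are connected by basic moves. Tables with equal
$\Delta$-margins are connected by the quadratic moves, so these pieces join up to a
walk from $u$ to $u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $Au=Au'$. The tables $u+2d^qT$ and $u'+2d^qT$ satisfy the hypothesis of
Proposition~\ref{prop:segment}. If $r,r'$ are consecutive tables on the resulting walk
that differ by a quadratic move, then $Ar=Ar'$ and $|r-r'|\le4$.
Proposition~\ref{prop:borrow} with $k=0$ and $\ell=4$ gives
$r+2^{q+4}T\sim r'+2^{q+4}T$. All other steps are basic moves. Since
$2d^q+2^{q+4}\le18d^q$, we obtain $u+18d^qT\sim u'+18d^qT$. Hence
$mI_\Gamma\subseteq J_\Gamma$.
\end{proof}

Upper bounds on $\rho$ carry over to models with $d_v\le d$ states at the vertex $v$.
Replacing each surplus state by $0$ is a retraction of polynomial rings that sends
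elementary binomials to elementary binomials or to zero.

Rounding also controls the conductor.

\begin{prop}\label{prop:round}
For every $y\in\rr^X_{\ge0}$ there is a table $r$ with $\|Ar-Ay\|_\infty\le2d^{2q}$.
If $Ay\in\zz A$, then $r$ can be chosen with $Ar=Ay+d^qAT$. In particular
$\gamma(\Gamma)\le d^{2q}$.
\end{prop}

\begin{proof}
Let $y'$ arise from $y$ by rounding all coordinates down. By (F2), the
$\Delta$-margins of $y'$ and $y$ differ by at most $d^q$ in each entry. So $y'+d^qT$
has nonnegative $\Delta$-margins, and these are the $\Delta$-margins of a table $r$.
Then $\|Ar-Ay\|_\infty\le d^q+d^{2q}$. If $Ay\in\zz A$, then $Ay'=Ay$ by (F1).
\end{proof}

\section{Sparse complexes}\label{sec:sparse}

Without a tree decomposition we have to allow errors in the margins. We first show
that for sparse complexes a bounded number of observations corrects a bounded error in
all margins at once. We then bound the errors by discrepancy theory.

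\subsection{Correcting the margins}

\begin{defn}
A proper coloring of the graph of $\Gamma$ is \emph{sparse} if every nonempty face $F$
has a vertex $v(F)$ that lies in no other face with the same set of colors.
\end{defn}

\begin{lemma}\label{lem:sparse}
If the graph of $\Gamma$ has no $K_t$ minor, or has maximum degree at most $t$, then
$\Gamma$ has a sparse coloring whose number of colors is bounded in terms of $t$.
\end{lemma}

\begin{proof}
In the second case, give distinct colors to vertices at distance at most two. In the
first case we may assume $t\ge4$. By \cite[Theorem~1.3]{HOQRS}, the weak $2$-coloring
number is at most $q=5(t-3)\binom t2$. This means that $V$ has a linear order in which
each vertex is joined to at most $q-1$ earlier vertices $v'$ by paths of length at
most two whose first vertex in the order is $v'$. Coloring greedily with $q$ colors,
we can give distinct colors to the two ends of every such path.

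Let $v(F)$ be the last vertex of $F$. Suppose that another face $F'$ with the same
colors contains $v(F)$. Then there are distinct vertices $v'\in F$ and $v''\in F'$ of
equal color, both adjacent to $v(F)$. Since $v'$ precedes $v(F)$, the first vertex in
the order on the path $v',v(F),v''$ is one of its ends. This is a contradiction.
\end{proof}

For the rest of the section $\Gamma$ has a sparse $q$-coloring $\kappa$ with reservoir
$T$, and constants depend only on $q$ and $d$. A nonempty face $F$ is determined by
$v(F)$ and $\kappa(F)$. Hence the number $M$ of rows of $A$ is $O(n)$.

\begin{lemma}\label{lem:correct}
Put $C_1=1+2q(2d)^q$. Every $b$ in the real span of the columns of $A$ equals $Ay$ for
some $y$ with $|y|\le C_1\|b\|_\infty$. If $b\in\zz A$, then $y$ can be chosen
integral.
\end{lemma}

\begin{proof}
Consider the pairs $(F,a)$ with $\emptyset\ne F\in\Gamma$. The \emph{type} of such a
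pair consists of the set $R=\kappa(F)$, the color $i=\kappa(v(F))$, and the map
$\alpha:R\to\{1,\dots,d-1\}$ with $a=\alpha\circ\kappa$ on $F$. There are at most
$qd^q$ types.

Let $\calf$ be a set of pairs of one type $(R,i,\alpha)$, and put
$W=\{v(F):(F,a)\in\calf\}$. For $R'\subseteq R$, define a cell $x^{R'}$ as follows. Its
entry at $v$ is $\alpha(\kappa(v))$ if $\kappa(v)\in R'$ and either $\kappa(v)\ne i$ or
$v\in W$. All other entries are $0$. Put
\[
y_\calf=\sum_{R'\subseteq R}(-1)^{|R\setminus R'|}e_{x^{R'}} .
\]
Let $F'\in\Gamma$ and $a'\in\{1,\dots,d-1\}^{F'}$. The cell $x^{R'}$ restricts to $a'$
on $F'$ exactly when $\kappa(F')\subseteq R'$, $a'=\alpha\circ\kappa$, and any vertex
of $F'$ of color $i$ lies in $W$. The alternating sum over $R'$ vanishes unless
$\kappa(F')=R$. By sparseness, the coordinate $(F',a')$ of $y_\calf$ is thus $1$ if
$(F',a')\in\calf$, and $0$ otherwise.

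The coordinates of $b$ of one type form a function bounded by $\|b\|_\infty$. By
taking level sets, it is a linear combination of indicator functions whose
coefficients have absolute sum at most $2\|b\|_\infty$. The coefficients are integers
if $b\in\zz A$. Take the corresponding combination of the $y_\calf$, each of norm at
most $2^q$, and sum over all types. Finally add $b_\emptyset$ times the unit vector of
the zero cell. The result has margins $b$ by (F1).
\end{proof}

\begin{cor}\label{cor:absorb}
\begin{enumerate}
\item If $b$ is in the real span of the columns of $A$ and $\|b\|_\infty\le\delta$,
then $b+C_1\delta AT\in\calc$.
\item If $b\in\zz A$, $r$ is a table, and $\|b-Ar\|_\infty\le\delta$ with
$\delta\in\nn$, then $b+C_1\delta AT\in\nn A$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:reservoir}, $AT-Ae_x\in\nn A$ for every cell $x$. So $Ay+|y|AT$ lies
in $\calc$ for real $y$, and in $\nn A$ for integral $y$. Apply
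Lemma~\ref{lem:correct} to $b$ and to $b-Ar$, respectively.
\end{proof}

\subsection{Discrepancy}

Put $\varphi(s)=\sqrt{s\log(eM/s)}$. This function increases on $(0,M]$, and
$\varphi(M)=\sqrt M$. The following statement combines Spencer's theorem with the
bound of linear discrepancy by hereditary discrepancy.

\begin{thm}[\cite{Spe85,LSV86}]\label{thm:spencer}
Let $B$ be an $M\times s$ matrix with entries in $[-1,1]$, where $s\le M$. For every
$\lambda\in[0,1]^s$ there is $\lambda'\in\{0,1\}^s$ with
$\|B(\lambda-\lambda')\|_\infty=O(\varphi(s))$. The implied constant is absolute.
\end{thm}

We need a form of the Steinitz lemma in which steps may be undone. Its proof combines
the vertex argument of~\cite{GS80} with repeated halving, as used for instance
in~\cite{JR23}.

\begin{lemma}\label{lem:walk}
Let $B$ be an $M\times N$ matrix with entries in $[-1,1]$ whose columns sum to zero.
There is a walk from $\mathbf0$ to $\mathbf1$ in $\{0,1\}^N$, changing one entry at a
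time, along which $\|B\lambda\|_\infty=O(\varphi(\min(N,M)))$.
\end{lemma}

\begin{proof}
We claim that any $s\le M+1$ vectors in $[-1,1]^M$ can be ordered so that all partial
sums are within $O(\varphi(\min(s,M)))$ of the segment from zero to their sum. Pair
the vectors, leaving at most one over. Apply Theorem~\ref{thm:spencer} to the
differences within the pairs, with all $\lambda_i=1/2$. This splits the vectors into
parts of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$, and the sum of each part is
within $O(\varphi(\lfloor s/2\rfloor))$ of half the total. Place one part before the
other and repeat within each part. At depth $j$ a part contains at most $(s-1)/2^j$
pairs. The errors of the different depths add up. Since
$\varphi(t/2^j)\le\varphi(t)\sqrt{(1+j)/2^j}$ for $t\le M$, their sum is
$O(\varphi(s-1))$. This proves the claim, and with it the lemma for $N\le M$.

Now let $N>M$. The points $\mathbf0$ and $\mathbf1$ are vertices of the polytope
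$\{\lambda\in[0,1]^N:B\lambda=0\}$, so a path of edges joins them. A vertex has at
most $M$ fractional entries, and along an edge all but at most $M+1$ entries are
constantly $0$ or $1$. Round the fractional entries of each vertex on the path by
Theorem~\ref{thm:spencer}. The rounded points satisfy
$\|B\lambda\|_\infty=O(\sqrt M)$, and consecutive ones differ in at most $M+1$
entries. Change these entries in the order given by the claim.
\end{proof}

We also use Hoeffding's inequality~\cite{Hoe63}. In $s$ draws from a population, with
or without replacement, the frequency of an event deviates from its mean by more than
$\eta$ with probability at most $2e^{-2\eta^2s}$.

\begin{thm}\label{thm:sparse}
There is a constant $C_2=C_2(q,d)$ with the following property. Let $n\ge2$, and let
$j\ge C_2\min(\sqrt n,\sqrt{N\log n})$ be an integer.
\begin{enumerate}
\item If $u,u'$ are tables of size at most $N$ with $Au=Au'$, then $u+jT\sim u'+jT$.
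\item If $b\in\calc\cap\zz A$ has degree at most $N$, then $b+jAT\in\nn A$.
\end{enumerate}
In particular, $\rho(\Gamma)$ and $\gamma(\Gamma)$ are $O(\sqrt n)$.
\end{thm}

\begin{proof}
We may assume that the size, or the degree, equals $N\ge1$.

(1) Write $u=\sum_{i=1}^Ne_{x_i}$ and $u'=\sum_{i=1}^Ne_{x'_i}$. Apply
Lemma~\ref{lem:walk} to the columns $Ae_{x'_i}-Ae_{x_i}$. It gives tables
$u=u_0,\dots,u_s=u'$ with $|u_{i+1}-u_i|\le2$ and $\|Au_i-Au\|_\infty\le\delta$, for an
integer $\delta=O(\min(\sqrt n,\sqrt{N\log n}))$. By Lemma~\ref{lem:correct} there are
signed tables $y_i$ with $A(u_i+y_i)=Au$, $|y_i|\le C_1\delta$, and $y_0=y_s=0$. Now
apply Proposition~\ref{prop:borrow} to the sequence $u_i+y_i$, with $k=C_1\delta$ and
$\ell=2k+2$.

(2) Write $b=Ay$, where $y\ge0$ has at most $M$ nonzero entries. Rounding the
fractional parts of these entries by Theorem~\ref{thm:spencer} gives a table $r$ with
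$\|b-Ar\|_\infty=O(\sqrt n)$. Alternatively, $N$ independent draws from the
distribution $y/N$ give $\|b-Ar\|_\infty\le\sqrt{N\log(2M)}$ with positive
probability. In both cases Corollary~\ref{cor:absorb}(2) applies.
\end{proof}

\section{Planar graphs}\label{sec:planar}

The lower bounds come from the even and odd parity tables, which Develin and
Sullivant~\cite{DeS03} used for complete bipartite graphs. We let a planar circuit
compute all proper partial parities of $k$ input bits. There are about $2^k$ outputs,
but each depends on only $O(k^3)$ gates. A few dummy observations can therefore
falsify each output only a few times, and the classical Hadamard matrix bound of
discrepancy theory applies. In this section $c,C>0$ depend only on $d$.

\begin{thm}\label{thm:planar}
For every $k\ge9$ there is a planar graph $H_k$ with maximum degree at most four,
$O(k^22^k)$ vertices, and treewidth $O(k)$, such that every complex $\Gamma$ with
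graph $H_k$ has the following properties.
\begin{enumerate}
\item If $m$ is a monomial and $mI_\Gamma$ lies in the ideal generated by the elements
of $I_\Gamma$ of degree at most $2^{k-2}$, then $\deg m\ge c\,2^{k/2}/k^3$.
\item $\gamma(\Gamma)\ge c\,2^{k/2}/k^3-C$.
\end{enumerate}
\end{thm}

In particular, the bound in Theorem~\ref{thm:tw} has to be exponential in the
treewidth.

\subsection{The circuit}

We draw a circuit from top to bottom, starting with a row of $k$ wires that carry bits
$\xi_1,\dots,\xi_k$. There are two operations. A \emph{split} replaces a wire by two
adjacent copies. A \emph{gate} replaces two adjacent wires by one carrying their NAND.
A wire may also simply end. Any circuit built in this way is planar.

The sum modulo two of two adjacent wires is computed by
\[
(a,b)\to(a,a,b,b)\to(a,h,b)\to(a,h,h,b)\to(h',h'')\to(a\oplus b),
\]
where $h$, $h'$, $h''$ are the NANDs of $(a,b)$, $(a,h)$, $(h,b)$. As in~\cite{McC81},
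three such sums exchange two adjacent wires:
\[
(a,b)\to(a,a,b,b)\to(a,a\oplus b,b)\to(a,a\oplus b,a\oplus b,b)\to(b,a).
\]
All wires in these constructions carry functions of $a$ and $b$.

A \emph{block} is a row of $k$ wires carrying $\xi_1,\dots,\xi_k$. With $k$ splits and
$\binom k2$ exchanges, one block becomes two. Doubling all blocks $k$ times gives
$2^k$ blocks, which we label by the subsets $Y\subseteq[k]$. In the \emph{final stage}
of block $Y$, for $\emptyset\ne Y\ne[k]$, we end the wires with index outside $Y$ and
add up the others from left to right. The resulting \emph{output wire} carries
$\bigoplus_{i\in Y}\xi_i$. The circuit has $O(k^22^k)$ operations, and only $O(k^3)$ of
them precede any given output.

Let $H_k$ be the graph whose vertices are the wires, two being adjacent if they belong
to a common operation. It is the line graph of a planar graph of maximum degree three.
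Hence it is planar, with maximum degree at most four. Within one doubling or one final
stage, the unions of two consecutive rows form a path decomposition of width $O(k)$.
These fit together along the binary tree of doublings, so $H_k$ has treewidth $O(k)$.

For $\xi\in\{0,1\}^k$, let $x(\xi)$ be the cell listing the values of all wires on
input $\xi$. For a real vector $y$ indexed by $\{0,1\}^k$, put
$\hat y=\sum_\xi y(\xi)e_{x(\xi)}$. We read an arbitrary cell as a list of bits by
treating every nonzero state as $1$. For a table $r$, let $r^{\inp}$ be the integer
vector that counts its observations by their $k$ input bits. Put
$\chi_Y(\xi)=(-1)^{\sum_{i\in Y}\xi_i}$ and $\chi=\chi_{[k]}$.

\begin{lemma}\label{lem:line}
If $r$ is a table and $\|Ar-A\hat y\|_\infty\le\delta$, then the Euclidean distance
from $r^{\inp}-y$ to the line $\rr\chi$ is at most $Ck^3\delta$.
\end{lemma}

\begin{proof}
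Each operation has a penalty function that takes nonnegative integer values, vanishes
exactly when the operation is correct, and is a sum of functions on edges of $H_k$.
For a split of $a$ into $a',a''$ take $(a-a')^2+(a-a'')^2$. For a gate with inputs
$a,b$ and output $1-g$ take
\begin{equation}\label{eq:penalty}
ab-2(a+b)g+3g,
\end{equation}
which vanishes exactly when $g=ab$. The sum of a penalty over a table is a linear form
in the margins, with boundedly many bounded coefficients, and it vanishes on $\hat y$.
So each operation is incorrect in $O(\delta)$ observations of $r$.

Let $\emptyset\ne Y\ne[k]$. In all but $O(k^3\delta)$ observations of $r$, the output
of block $Y$ is the parity of the inputs in $Y$. Moreover, the marginals of $r$ and
$\hat y$ on this output wire differ by at most $\delta$. Hence
$|\langle r^{\inp}-y,\chi_Y\rangle|\le Ck^3\delta$. For $Y=\emptyset$ the same bound
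comes from the empty face. By Parseval's identity, the squared distance in question is
\[
2^{-k}\sum_{Y\ne[k]}\langle r^{\inp}-y,\chi_Y\rangle^2\le(Ck^3\delta)^2.\qedhere
\]
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
(1) Let $y$ and $y'$ be the indicator vectors of the even and the odd inputs, so that
$y'-y=-\chi$. Consider a clique $F$ of $H_k$. If it contains a wire created in the
final stage of block $Y$, then $x(\xi)_F$ depends only on the inputs in $Y$. Otherwise
it has at most four wires, each depending on at most two inputs. As $k\ge9$, in both
cases $x(\xi)_F$ is independent of some input. Flipping that input shows that $\hat y$
and $\hat y'$ have the same marginal on $F$. Thus $A\hat y=A\hat y'$.

Write $m=p^{r_0}$. We may assume $|r_0|<2^{k-2}$. By hypothesis, moves of degree at
most $2^{k-2}$ connect $\hat y+r_0$ to $\hat y'+r_0$. For a table $r$ on such a walk
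put
\[
\tau(r)=2^{-k}\langle r^{\inp}-y,\chi\rangle .
\]
Then $\tau>-1/4$ at the start, $\tau<-3/4$ at the end, and each move changes $\tau$ by
at most $1/2$. So some $r$ on the walk has $-3/4\le\tau(r)\le-1/4$. The point of
$\rr\chi$ nearest to the integer vector $r^{\inp}-y$ is $\tau(r)\chi$, and each of its
$2^k$ entries is at distance at least $1/4$ from $\zz$. On the other hand
$\|Ar-A\hat y\|_\infty=|r_0|$. Lemma~\ref{lem:line} gives $2^{k/2}/4\le Ck^3|r_0|$.

(2) Now let $y(\xi)=1/2$ if $\xi_1=0$, and $y(\xi)=0$ otherwise. For every real $t$,
either $t$ or $t+1/2$ is at distance at least $1/4$ from $\zz$. So for every integer
vector $z$, the distance from $z-y$ to $\rr\chi$ is at least $2^{(k-1)/2}/4$.

Rounding the coordinates of $\hat y$ gives $b'\in\zz A$ with
$\|b'-A\hat y\|_\infty\le d^4$, by (F2). By Lemma~\ref{lem:sparse}, $\Gamma$ has a
sparse coloring with boundedly many colors. By Corollary~\ref{cor:absorb}(1), the
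vector $b=b'+C_1d^4AT$ lies in $\calc\cap\zz A$, and $\|b-A\hat y\|_\infty=O(1)$. By
the definition of $\gamma$ there is a table $r$ with
$\|Ar-b\|_\infty=\gamma(\Gamma)$. Lemma~\ref{lem:line} now gives
$2^{(k-1)/2}/4\le Ck^3(\gamma(\Gamma)+O(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The case of bounded treewidth is Theorem~\ref{thm:tw} and
Proposition~\ref{prop:round}. In general $\calg$ excludes some $K_t$, so the upper
bounds follow from Lemma~\ref{lem:sparse} and Theorem~\ref{thm:sparse}.

By Robertson and Seymour~\cite{RS86}, graphs that exclude a fixed planar minor have
bounded treewidth. If $\calg$ has unbounded treewidth, it therefore contains every
$H_k$. For large $n$ we can choose $k=O(\log n)$ so that $H_k$ has at most $n$ vertices
and $2^k\ge cn/(\log n)^2$. Then $2^{k-2}\ge n/(\log n)^3$, and the elementary moves
of a complex with planar graph have degree at most eight. Theorem~\ref{thm:planar}
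gives the lower bounds.
\end{proof}

\section{Application: Markov bases away from the boundary}\label{sec:markov}

\subsection{Interior fibers}

Elementary moves alone need not connect interior fibers, as the Latin square examples
of~\cite{KRS14} show. The idea is to use larger moves to create reservoirs inside the
table itself. By Lemma~\ref{lem:sparse}, the next theorem implies
Theorem~\ref{thm:interior}(1), and it also covers all graphs of bounded degree.

\begin{thm}\label{thm:log}
If $\Gamma$ has $n\ge2$ vertices and a sparse $q$-coloring, then every
$\varepsilon$-interior fiber is connected by moves of degree at most
$C(q,d)\,\varepsilon^{-2}\log n$.
\end{thm}

\begin{proof}
Put $K=\lceil C_0\varepsilon^{-2}\log n\rceil$, with $C_0$ large in terms of $q$ and
$d$. Let $Au=Au'=b$ be $\varepsilon$-interior of degree $N$. If $N\le2K$, a single move
suffices. Otherwise split the observations of $u$ at random into $L=\lfloor N/K\rfloor$
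groups of fixed sizes between $K$ and $2K$.

Call a group $r$ of size $s$ \emph{good} if $\|Ar-(s/N)b\|_\infty\le\eta s$, where
$\eta=\varepsilon/(2C_1d^q)$. A given group fails to be good with probability at most
$2Me^{-2\eta^2K}\le1/2$. So some splitting has at least $\lceil L/2\rceil$ good groups.
For a good group, Corollary~\ref{cor:absorb}(1) gives
$Ar-(s/N)b+(\varepsilon s/2)\omega\in\calc$. Adding
$(s/N)b-\varepsilon s\omega\in\calc$ yields
\begin{equation}\label{eq:good}
Ar-(\varepsilon s/2)\,\omega\in\calc .
\end{equation}

Put $j=\lceil2C_2\sqrt{2K\log n}\,\rceil$. For large $C_0$ we have
$2jd^q\le\varepsilon K/2$. So $Ar-2jAT$ is a point of $\calc\cap\zz A$ of degree at
most $2K$. By Theorem~\ref{thm:sparse}(2) there is a table $r'$ with $Ar=A(r'+jT)$. One
move of degree at most $2K$ replaces $r$ by $r'+jT$.

Doing this for $\lceil L/2\rceil$ good groups connects $u$ to a table
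$u_1+j\lceil L/2\rceil T$. In the same way $u'$ is connected to a table
$u_1'+j\lceil L/2\rceil T$, and $Au_1=Au_1'$. Since $N\le2KL$, we have
$j\lceil L/2\rceil\ge C_2\sqrt{N\log n}$. By Theorem~\ref{thm:sparse}(1), these two
tables are connected by elementary moves, which have degree at most $2^q\le2K$.
\end{proof}

The hypothesis holds for typical data. For instance, the next proposition applies to
an Ising model in which the absolute values of the parameters at each vertex have
bounded sum.

\begin{prop}\label{prop:typical}
Let $\Gamma$ have $n\ge2$ vertices and a sparse $q$-coloring. Let $P$ be a positive
distribution on $X$ in which each state of each variable has probability at least
$\theta$ given all other variables. Put $\varepsilon=(d\theta)^q$. Then $AP$ is
$\varepsilon$-interior. A sample of size at least $C(q,d)\,\varepsilon^{-2}\log n$ from
$P$ has $(\varepsilon/2)$-interior margins with probability at least $1-1/n$.
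\end{prop}

\begin{proof}
Let $W$ be a color class. Given the variables outside $W$, the law of each variable in
$W$ is a mixture that contains the uniform law with weight $d\theta$. A face contains
at most one vertex of $W$. Hence $AP=d\theta AP'+(1-d\theta)AP''$ for distributions
$P'$ and $P''$, where $P'$ arises from $P$ by resampling all of $W$ uniformly. The
distribution $P'$ again satisfies the hypothesis. Repeating this for each color gives
$AP-\varepsilon\omega\in\calc$. The second claim follows from Hoeffding's inequality in
the same way as \eqref{eq:good}.
\end{proof}

\begin{ques}
Is the factor $\log n$ in Theorem~\ref{thm:log} necessary?
\end{ques}

\subsection{Holes and syzygies}

Let $\beta_{i,b}$ be the multigraded Betti numbers of $\kk[p]/I_\Gamma$, so that
$\beta_{1,b}$ counts the minimal generators of $I_\Gamma$ in multidegree $b$.

\begin{lemma}\label{lem:betti}
If $T$ is a reservoir, $i\ge1$, and $b-(i+1)AT\in\nn A$, then $\beta_{i,b}=0$.
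\end{lemma}

\begin{proof}
By \cite[Theorem~9.2]{MS05}, $\beta_{i,b}$ is the dimension of the $(i-1)$st reduced
homology of the complex of all $\sigma\subseteq X$ with
$b-\sum_{x\in\sigma}Ae_x\in\nn A$. Since $AT-Ae_x\in\nn A$ for all $x$, this complex
contains the full $i$-skeleton of the simplex on $X$. So the homology vanishes.
\end{proof}

With Proposition~\ref{prop:round} this shows that in bounded treewidth all syzygies
stay within a fixed distance of the boundary of the cone.

\begin{cor}
Let the graph of $\Gamma$ have treewidth less than $q$, and let $i\ge1$. Then
$\beta_{i,b}=0$ whenever $b-d^q(d^q+i+1)\,\omega\in\calc$.
\end{cor}

For minor-closed classes we average over subgraphs of bounded treewidth, in the manner
of Baker's shifting technique~\cite{Bak94}. We use the following theorem of DeVos et
al.~\cite{DeV04}. For every proper minor-closed class $\calg$ and every $L\ge2$ there
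is a $w$ such that the vertices of each graph in $\calg$ can be split into parts
$V_1,\dots,V_L$, where deleting any one part leaves treewidth at most $w$.

\begin{proof}[Proof of Theorem~\ref{thm:interior}(2)]
Fix a sparse $q$-coloring with $q$ depending only on $\calg$. Choose an integer
$L\ge2C_1qd^q/\varepsilon$, let $w$ and $V_1,\dots,V_L$ be as above, and put
$E=2d^{2w+2}$. Let $b\in\zz A$ be $\varepsilon$-interior of degree $N$, and put
$k=\lfloor\varepsilon N/d^q\rfloor$. Then $b-kAT=Ay$ for some real $y\ge0$ with
$|y|\le N$.

For each $j$, apply Proposition~\ref{prop:round} to the induced subcomplex on
$V\setminus V_j$ and the marginal of $y/L$ on this set. Extending the resulting
observations by zeros gives a table $r_j$. On a face that avoids $V_j$, the marginals
of $r_j$ and $y/L$ differ by at most $E$. On any other face they differ by at most
$N/L+E$, because both have entries in $[0,N/L+E]$. A face meets at most $q$ parts, so
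$r=r_1+\dots+r_L$ satisfies
\[
\|Ar-Ay\|_\infty\le\delta:=\lceil qN/L+LE\rceil .
\]
If $N$ is at least some $D_0(\varepsilon)$, which depends also on $\calg$ and $d$, then
$C_1\delta\le k$. Corollary~\ref{cor:absorb}(2) then shows that $b=Ay+kAT\in\nn A$.

Now let $D$ be the maximum of $D_0(\varepsilon)$, $2D_0(\varepsilon/2)$, and
$4d^q/\varepsilon$, and suppose $N\ge Di$. Then $(i+1)d^q\le\varepsilon N/2$. So
$b-(i+1)AT$ is $(\varepsilon/2)$-interior of degree at least $N/2$, and it lies in
$\nn A$ by the first part. Lemma~\ref{lem:betti} gives $\beta_{i,b}=0$.
\end{proof}

\subsection{The hypotheses are needed}

The monomial in Theorem~\ref{thm:tw} cannot be traded for finitely many further
degrees of generators, and Theorem~\ref{thm:interior} fails without the interior
hypothesis. For planar graphs this is the case $m=1$ of Theorem~\ref{thm:planar}. It
has the following consequence for the planarity conjecture in
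\cite[Section~2]{DeS03} and for \cite[Conjecture~5.6]{EKS}, both of which predict
bounded degrees.

\begin{cor}
The degrees of the minimal generators are unbounded for binary graph models of planar
graphs, and for binary hierarchical models of triangulated $2$-spheres.
\end{cor}

\begin{proof}
For the second statement, extend $H_k$ to a triangulation of the sphere and
barycentrically subdivide the simplices outside $H_k$. The graph $H_k$ is then an
induced subcomplex. The tables whose observations vanish outside $H_k$ form a union of
fibers, and these are the fibers of the graph model of $H_k$.
\end{proof}

The same happens in bounded treewidth, so the treewidth conjecture of~\cite{DeS03} is
not true as stated.

\begin{ex}\label{ex:doubling}
Let $d=2$. A \emph{piece} has vertices $x,y,t,g,s,h$ and the edges of the cliques
$\{x,y,t\}$, $\{x,y,g\}$, and $\{y,t,s,h\}$. Take $L$ pieces and identify
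$(g_{i+1},t_{i+1})$ with $(s_i,x_i)$. The resulting graph has treewidth at most five.
Consider fibers of its graph model on which the penalties \eqref{eq:penalty} for
$g=xy$ and $(y+t-s-2h)^2$ vanish in every piece. There $g=xy$, $s=y\oplus t$, and
$h=yt$ in all observations.

For two tables in such a fiber, the marginals on $(x_i,y_i,t_i)$ differ by
$\lambda_i(-1)^{x_i+y_i+t_i}$ for some integer $\lambda_i$. The counts of $g_i=t_i=1$
then differ by $-\lambda_i$, and the counts of $s_i=x_i=1$ differ by $2\lambda_i$. So
$\lambda_{i+1}=-2\lambda_i$, and any move with $\lambda_1\ne0$ has degree at least
$2^{L+1}$.

Such a move is needed. Choose positive rational distributions on the triples
$(x_i,y_i,t_i)$, one after the other, so that they agree on the shared pairs. Scale
them to integer tables with entries at least $2^L$. After adding
$(-2)^{i-1}(-1)^{x_i+y_i+t_i}$ to the $i$th table, they are still nonnegative and still
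agree on the shared pairs. The two families glue to tables in one fiber with
$\lambda_1=1$. Thus the degree of a Markov basis grows exponentially with $n$, while
Theorem~\ref{thm:tw} gives $\rho\le18\cdot2^{12}$ for all $L$.
\end{ex}

\section{Application: conditional independence ideals}\label{sec:ci}

Let $G$ be a graph, $I_G$ the toric ideal of its graphical model, and $J_G$ its global
Markov ideal. The ideal $J_G$ lies between the local Markov ideal and $I_G$. It can
have many components, and it need not be radical~\cite{KRS14}. In bounded treewidth a
single monomial of bounded degree splits off the toric component.

\begin{cor}
If $G$ has treewidth at most $w$, and $m$ is the monomial of degree $18d^{2w+2}$ from
Theorem~\ref{thm:tw}, then
\[
I_G=J_G:m\qquad\text{and}\qquad J_G=I_G\cap(J_G+\langle m\rangle).
\]
On a proper minor-closed class, a monomial of bounded degree with $I_G=J_G:m$ exists if
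and only if the class has bounded treewidth.
\end{cor}

\begin{proof}
The first equality follows from Theorem~\ref{thm:tw}. If $f\in J_G$ and
$f+f'm\in I_G$, then $f'\in I_G$, and so $f'm\in J_G$. This proves the second. The last
statement follows from Theorem~\ref{thm:dichotomy}, because $J_G$ is generated by
quadrics.
\end{proof}

Kahle, Rauh, and Sullivant~\cite{KRS14} showed that positivity of the margins of the
model does not in general make the global Markov moves connect a fiber. They also asked
for connectivity proofs that do not require a Markov basis to be known.
Proposition~\ref{prop:segment} provides one for every graph, with the margins of a
chordal cover in place of those of the model.

\begin{cor}
Let $H\supseteq G$ be a chordal graph whose cliques have at most $q$ vertices. Two
tables in the same fiber of the graphical model of $G$ are connected by global Markov
moves, provided that all entries of their marginals on the maximal cliques of $H$ are
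at least $2d^q$.
\end{cor}

\begin{proof}
A set that separates two sets of vertices in $H$ also separates them in $G$. So all
moves used in Proposition~\ref{prop:segment} are global Markov moves of $G$.
\end{proof}

We have not tried to optimize the threshold $2d^q$, and we do not know its true order.

\begin{ques}
Does it suffice that the marginals on the cliques of $H$ are positive?
\end{ques}

\end{document}
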